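\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{assump}{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Zv}{\boldsymbol{Z}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\Dm}{D_1^{\rm mat}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}
\title{Mismatched Rate-Distortion Theory for Continuous Sources: An Exact Criterion for Zero Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

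\begin{abstract}
We study lossy compression in which the encoder minimizes one distortion measure and performance is judged by another. Structured codebooks are known to remove the loss due to this mismatch in some examples. For smooth continuous sources and compact reconstruction alphabets, we determine exactly when any codebook can do so. The matched distortion-rate function is attainable if and only if the encoding metric is \emph{layered}, meaning that it is a time integral of log-posteriors along a martingale. Whenever it is attainable, multi-layer superposition coding attains it. Under a rank condition, the criterion reduces to an explicit formula over nested partitions of the reconstruction alphabet. The converse rests on a structure theorem that extracts a superposition hierarchy from an arbitrary optimal code. The same theorem determines when the mismatch capacity of a smooth continuous-output channel equals its Shannon capacity.
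\end{abstract}

\section{Introduction}

In the mismatched rate-distortion problem of Lapidoth \cite{Lap97}, the designer chooses a codebook, the encoder returns the codeword closest to the source under a measure $d_0$, and the distortion that counts is a different measure $d_1$. The basic question is how much of the resulting loss can be removed by codebook design.

Kanabar and Scarlett \cite{Kan22} showed that the answer can be ``all of it'' for non-obvious reasons. They gave examples in which superposition or parallel coding reaches the matched performance while independent codewords do not. They also began the study of general alphabets. Their results are achievability bounds, so they do not say which pairs $(d_0,d_1)$ behave in this way, or whether some other kind of structure could succeed where superposition fails. Both questions require a converse for arbitrary codebooks.

We answer both questions for smooth continuous sources. Our contributions are the following:
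\begin{itemize}
\item We give a single-letter necessary and sufficient condition for zero loss, and show that superposition coding achieves zero loss whenever any code does (Theorem \ref{thm:main}).
\item We prove a structure theorem that recovers the layers of a superposition code from an arbitrary optimal code (Theorem \ref{thm:structure}).
\item We make the condition explicit when the optimal reconstruction distribution has finite support and a rank condition holds (Corollary \ref{cor:tree}).
\item We obtain the corresponding criterion for mismatched channel decoding (Theorem \ref{thm:channel}).
\end{itemize}
The converse uses small displacements of the source vector, so it does not cover finite source alphabets. When the criterion fails, we prove that the loss is positive but do not determine its size.

\subsection{Problem Setup}

The source $\Xv=(X_1,\dots,X_n)$ is i.i.d.\ with density $\Pi$ on $\RR^d$. The reconstruction alphabet $\Yc$ is a compact metric space, possibly finite. Given a finite codebook $\Cc_n\subset\Yc^n$, the encoder outputs a codeword $\Yv$ that minimizes $d_0^n(\Xv,\yv)=\sum_i d_0(X_i,y_i)$. Our results hold for every tie-breaking rule.

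\begin{defn}[Distortion-rate functions]
$D_1^*(R)$ is the infimum of all $D$ such that, for each $\delta>0$ and all large $n$, some codebook with $|\Cc_n|\le e^{n(R+\delta)}$ gives $\PP[d_1^n(\Xv,\Yv)\ge n(D+\delta)]\le\delta$. We write $\Dm(R)$ for Shannon's distortion-rate function under $d_1$, so that $D_1^*(R)\ge\Dm(R)$.
\end{defn}

Let $\gamma$ be the standard Gaussian density. A family $(\phi_y)_{y\in\Yc}$ of $C^2$ functions on $\RR^d$ is \emph{regular} if $\phi_y(x)$ is continuous in $y$ and the first and second derivatives in $x$ are bounded uniformly in $(x,y)$. Fix $y_*\in\Yc$, and define the encoder's \emph{score}
\[ w_y=d_0(\cdot,y_*)-d_0(\cdot,y). \]

\begin{assump}\label{as}
(i) The function $\log(\Pi/\gamma)$ and the families $(w_y)$ and $(d_1(\cdot,y)-d_1(\cdot,y_*))$ are regular, and $\EE|d_1(X,y_*)|<\infty$. (ii) For $y\ne y'$, the function $w_y-w_{y'}$ is not constant.
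\end{assump}

This covers Gaussian sources and finite Gaussian mixtures with a common covariance. After a change of variable, it also covers sources such as the uniform distribution on a cube. Part (ii) says that the encoder can tell any two letters apart.

\subsection{Related Work}

The closest works are \cite{Lap97,Kan22}, and the survey \cite{Sca20} gives further background. Lapidoth proved a multi-letter converse for finite alphabets. Also for finite alphabets, Le Treust and Tomala gave a single-letter converse bound \cite{LT24} and announced a single-letter characterization \cite{LT25}. We use none of these. Our achievability scheme is the superposition ensemble of \cite{Kan22} with more layers, and that ensemble originates in mismatched decoding \cite{Sca16,Som15}.

For mismatched decoding, single-letter converses appear in \cite{Asa21,Som22}, and \cite{Som22} includes a sufficient condition for a metric to achieve capacity. The history of the binary-input problem is discussed in \cite{Sca26}.

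Our converse starts from the known principle that optimal codes have nearly memoryless statistics \cite{Sha97,Wei05}. Its conclusion resembles the ultrametricity of spin glasses \cite{Pan13}, and the link between hierarchical codes and such models is studied in \cite{Mer09}. No spin glass results are used. We borrow the view of diffusion as transport along the score from \cite{JKO98}, and the use of extrinsic posteriors from \cite{Mea09}.

\subsection{Notation}

Logarithms are natural. We write $\phi^n(\xv,\yv)=\sum_i\phi_{y_i}(x_i)$. The space $\Bc$ is the completion of the Lipschitz functions on $\RR^d$, taken modulo additive constants, under the norm
\[ \|\phi\|_\Bc=\sup_x\frac{|\phi(x)-\phi(0)|}{1+|x|^2}. \]
The functions with a given Lipschitz bound form a compact convex subset of $\Bc$. The letter $C$ denotes constants that may change between lines. In Section \ref{sec:channel}, capacities are written $\mathsf{C}$ and $\mathsf{C}_{\rm M}$.

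\section{Optimal Test Channels and Layered Metrics}

\subsection{Optimal Test Channels}

Throughout, we fix $R>0$ with $\Dm(R)>\EE\min_y d_1(X,y)$. We use the following standard description of the matched problem.

\begin{lem}[Rate-distortion duality \cite{Csi74}]\label{lem:dual}
There are $\beta>0$ and a distribution $Q_*$ on $\Yc$ such that $\zeta(x)=\int e^{-\beta d_1(x,y)}Q_*(dy)$ satisfies
\begin{equation}\label{eq:dual}
R+\beta\Dm(R)+\EE\log\zeta(X)=0,\qquad c_y:=\EE\Big[\frac{e^{-\beta d_1(X,y)}}{\zeta(X)}\Big]\le1\quad\text{for all }y.
\end{equation}
\end{lem}

Define the backward channel
\[ V_y(x)=\frac{\Pi(x)e^{-\beta d_1(x,y)}}{c_y\,\zeta(x)}. \]
The family $\log(V_y/\gamma)$ is regular. We call a distribution $Q$ on $\Yc$ \emph{optimal} if it is supported on $\{y:c_y=1\}$, $\int V_y\,Q(dy)=\Pi$, and $\int D(V_y\|\Pi)\,Q(dy)=R$. By \eqref{eq:dual}, the test channel $Q\times V$ then has rate $R$ and distortion $\Dm(R)$.

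\subsection{Layered Metrics}

\begin{defn}[Layered score]\label{def:layered}
Let $\int V_y\,Q(dy)=\Pi$. The score $w$ is \emph{layered for $(Q,V)$} if there are a random letter $Y\sim Q$ and $\sigma$-fields $(\Gc_t)_{t\ge0}$, decreasing in $t$, with the following properties. Let $Q_t$ be the conditional law of $Y$ given $\Gc_t$, and let $p_t=\int V_y\,Q_t(dy)$.
\begin{itemize}
\item[(L1)] For each $t$, the random element
\[ \rho_t=w_Y-\int_0^t\log\frac{p_\tau}{\Pi}\,d\tau \]
of $\Bc$ is $\Gc_t$-measurable.
\item[(L2)] $\EE D(p_t\|\Pi)\to0$ as $t\to\infty$.
\end{itemize}
\end{defn}

One should think of $\Gc_t$ as a cloud center that becomes coarser as $t$ grows. Condition (L1) says that within a cloud, the encoder's preferences are fully explained by the log-likelihoods of the finer layers. Condition (L2) says that the coarsest layer carries no rate.

The basic example is a \emph{tree metric}. Suppose that $Q$ is optimal with finite support $S$. Take successively coarser partitions of $S$, and let $S_j(y)$ be the cell of the $j$-th partition that contains $y$. Suppose that for some weights $\tau_j\ge0$ and functions $a$ and $b$,
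\begin{equation}\label{eq:tree}
d_0(x,y)=a(x)+b(y)-\sum_j\tau_j\log\sum_{y'\in S_j(y)}Q(y')e^{-\beta d_1(x,y')},\qquad y\in S .
\end{equation}
Then $w$ is layered: let $\Gc_t=\sigma(S_j(Y))$ on consecutive intervals of length $\tau_j$, and let $\Gc_t$ be trivial afterwards.

\section{The Criterion for Zero Loss}

\subsection{Main Result}

\begin{thm}\label{thm:main}
{\em (Zero-Loss Criterion)} Under Assumption \ref{as}, the following are equivalent:
\begin{itemize}
\item[(a)] $D_1^*(R)=\Dm(R)$.
\item[(b)] The score $w$ is layered for $(Q,V)$ for some optimal $Q$.
\item[(c)] The pair $(R,\Dm(R))$ is approached by superposition codes with finitely many layers and finite auxiliary alphabets.
\end{itemize}
\end{thm}

The implication (c)$\Rightarrow$(a) is immediate. We prove (b)$\Rightarrow$(c) in Appendix \ref{app:ach} by discretizing the filtration into a tree of clouds. The main difficulty is (a)$\Rightarrow$(b), which we deduce in Appendix \ref{app:conv} from the next theorem.

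\subsection{The Structure of Optimal Codes}

\begin{thm}\label{thm:structure}
{\em (Structure Theorem)} Let $V_y$ and $\Pi$ be densities such that $\log(V_y/\gamma)$, $\log(\Pi/\gamma)$ and $w_y$ are regular. Along a sequence of block lengths, let $\Yv$ be a random element of a finite set $\Cc_n\subset\Yc^n$, and let $\Xv\sim V^n_{\Yv}:=\prod_iV_{Y_i}$ given $\Yv$. Suppose that
\begin{gather}
D(P_{\Xv}\|\Pi^n)=o(n),\label{eq:H1}\\
\EE\Big[\max_{\yv\in\Cc_n}w^n(\Xv,\yv)-w^n(\Xv,\Yv)\Big]=o(n),\label{eq:H2}
\end{gather}
and that $\frac1n\sum_iP_{Y_i}\to Q$ weakly. Then $\int V_y\,Q(dy)=\Pi$, and $w$ is layered for $(Q,V)$.
\end{thm}

We outline the proof here and give the details in Appendix \ref{app:structure}. We displace $\Xv$ by a small amount that depends on the codeword, and then add Gaussian noise gradually. As noise is added, the posterior of a single letter given the other coordinates becomes coarser. This produces a filtration for every choice of displacement.

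The task is to find a displacement whose filtration satisfies (L1). We choose it to nearly minimize a convex functional. The two hypotheses make this functional bounded below, and its first-order condition turns out to be (L1). The main technical point is to show that its gradients are Bayesian estimates from the noisy observations.

\subsection{Explicit Forms}

\begin{cor}\label{cor:pair}
{\em (Aligned Pair)} Under Assumption \ref{as}, suppose that $w$ is layered for an optimal $Q$ with finite support $S$. Then there are distinct $y,y'\in S$ and $\lambda>0$ such that
\begin{equation}\label{eq:aligned}
d_0(\cdot,y)-d_0(\cdot,y')=\lambda\big(d_1(\cdot,y)-d_1(\cdot,y')\big)+{\rm constant}.
\end{equation}
\end{cor}

We say that a finite set $S\subset\Yc$ has \emph{full rank} if $\{(cV_y(x))_{y\in S}:c>0,\ x\in\RR^d\}$ has nonempty interior in $\RR^S$. This holds when $|S|=2$ and the two densities differ. It also holds when $d_1$ is squared error and the points of $S$ are affinely independent.

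\begin{cor}\label{cor:tree}
{\em (Tree Formula)} Under Assumption \ref{as}, let $Q$ be optimal, with finite support $S$ of full rank. Then $w$ is layered for $(Q,V)$ if and only if $d_0$ has the form \eqref{eq:tree}.
\end{cor}

Both proofs are in Appendix \ref{app:cor}. In the setting of Corollary \ref{cor:tree}, at most $|S|-1$ non-trivial partitions are needed.

\subsection{Examples}

\subsubsection{Binary Reconstruction}
Let $|\Yc|=2$. Since $R>0$, an optimal $Q$ uses both letters. Hence zero loss is possible if and only if \eqref{eq:aligned} holds. Every other encoding metric is strictly suboptimal at every rate in our range, for every codebook.

\subsubsection{Least Squares with Quartic Loss}
Let $X$ be uniform on $\Yc=[0,1]$, with $d_0=(x-y)^2$ and $d_1=(x-y)^4$. Writing $X$ as the Gaussian distribution function applied to a standard Gaussian variable shows that Assumption \ref{as} holds.

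The function $y\mapsto c_y$ is real analytic and vanishes at infinity, so $\{y\in[0,1]:c_y=1\}$ is finite. In \eqref{eq:aligned}, the left side is affine in $x$ and the right side is a cubic. Therefore $D_1^*(R)>\Dm(R)$ for every $R>0$.

\subsubsection{Parallel Gaussian Source}
Let $X\sim N(0,I_2)$ and $\Yc=\{\pm1\}^2$. Take $d_1=|x-y|^2$ and $d_0=\lambda(x_1-y_1)^2+(1-\lambda)(x_2-y_2)^2$ with $\frac12<\lambda<1$. The uniform $Q$ is optimal. Formula \eqref{eq:tree} holds with two partitions: the singletons, and the partition by the value of $y_1$. There is no loss, as in the parallel binary example of \cite{Lap97,Kan22}.

\section{Mismatched Decoding}\label{sec:channel}

Now let $V$ be a memoryless channel with input $y\in\Yc$ and output $x\in\RR^d$, where $\log(V_y/\gamma)$ is regular. Gaussian channels with a finite constellation or a peak constraint are examples. The decoder maximizes $w^n(\xv,\yv)$ over the codebook, and ties count as errors. Let $\mathsf{C}>0$ be the Shannon capacity and $\mathsf{C}_{\rm M}$ the mismatch capacity.

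\begin{thm}\label{thm:channel}
{\em (Capacity-Achieving Metrics)} Let $w$ be regular and satisfy Assumption \ref{as}(ii). Then $\mathsf{C}_{\rm M}=\mathsf{C}$ if and only if $w$ is layered for $(Q,V)$ for some capacity-achieving input distribution $Q$. In that case, superposition codes achieve $\mathsf{C}$.
\end{thm}

The two directions are proved alongside those of Theorem \ref{thm:main}, in Appendices \ref{app:conv} and \ref{app:ach}.

\section{Conclusion}

For smooth continuous problems, we have shown that superposition coding removes the loss due to mismatch whenever any codebook does, and we have identified the metrics for which this happens. Two problems remain open here: (i) whether the same criterion is necessary for finite source alphabets, and (ii) the size of the loss when the criterion fails.

\appendices

\section{Proof of Theorem \ref{thm:structure}}\label{app:structure}

Write $\ell_y=\log(V_y/\gamma)$ and $\pi=\log(\Pi/\gamma)$. Let $L\ge1$ bound the first and second derivatives of $\ell_y$, $\pi$ and $w_y$. In this appendix, constants do not depend on $n$ or $\epsilon$.

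\subsection{Auxiliary Results}

We use the following standard facts.

(F1) If $\phi$ is $L$-Lipschitz, a density $\gamma e^\phi$ satisfies a logarithmic Sobolev inequality whose constant depends only on $L$ and $d$ \cite{Aid94}. It therefore satisfies a Poincar\'e inequality and the transport inequality $W_2^2\le C\,D$ \cite{Ott00}. The transport inequality extends to products with the same constant.

(F2) Run the Ornstein--Uhlenbeck (OU) process $dZ=-Z\,db+\sqrt2\,dB$ from laws $\mu$ and $\nu$ that have finite second moments and $D(\mu\|\nu)<\infty$. Its laws $\mu_b$ and $\nu_b$ satisfy \cite{Ver10}
\[ D(\mu\|\nu)-D(\mu_b\|\nu_b)=\int_0^b\EE_{\mu_\tau}\Big|\nabla\log\frac{\mu_\tau}{\nu_\tau}\Big|^2d\tau . \]

(F3) Let $G$ be convex and $L$-Lipschitz on a Hilbert space. Its Moreau envelope is
\[ G^\kappa(v)=\min_c\Big\{G(v-\kappa c)+\frac\kappa2\|c\|^2\Big\}. \]
It has a Lipschitz gradient and satisfies $G-\kappa L^2/2\le G^\kappa\le G$. The minimizer is $c=\nabla G^\kappa(v)$, and it is a subgradient of $G$ at $v-\kappa c$ \cite{Bau17}. The same description of the minimizer applies to a Lipschitz function $F$ on Euclidean space for which $F+\frac L2|\cdot|^2$ is convex, with any parameter $\lambda\le1/(2L)$. We write $F_\lambda$ for this envelope. Its gradient is $(3/\lambda)$-Lipschitz.

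(F4) For a distribution $q$ on $\Yc$, put $p^q=\int V_y\,q(dy)$. The maps $q\mapsto\log(p^q/\Pi)\in\Bc$ and $q\mapsto D(p^q\|\Pi)$ are continuous on a compact set. For a filtration as in Definition \ref{def:layered}, the Riemann sums of $\int_0^t\log(p_\tau/\Pi)\,d\tau$ converge in mean square, uniformly over all filtrations. Indeed, for continuous $\phi$, the martingale $\int\phi\,dQ_\tau$ has orthogonal increments with total variance at most $\|\phi\|_\infty^2$. The claim then follows from uniform continuity.

\subsection{Directional Derivatives}

Let $\Lim$ denote the limit in $n$ along a fixed non-principal ultrafilter. For sequences of random vectors in $\RR^{dn}$, put $\ip AB=\Lim\frac1n\EE[A\cdot B]$ and $\|A\|^2=\ip AA$.

A \emph{field} is a sequence of maps $v_n(\xv,\yv)\in\RR^{dn}$ such that $\sup|v_n|^2/n$ and the Lipschitz constant in $\xv$ are bounded uniformly in $n$. We identify a field $v$ with the random vector $v(\Xv,\Yv)$. Let $\Hc$ be the Hilbert space obtained by completing the fields. Three fields are important:
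\[ s=(\nabla\ell_{y_i}(x_i))_i,\qquad m=(\nabla\pi(x_i))_i,\qquad \omega=(\nabla w_{y_i}(x_i))_i . \]
We also define
\[ f(\xv)=\log\frac{P_{\Xv}(\xv)}{\gamma^n(\xv)}=\log\sum_{\yv}P_{\Yv}(\yv)e^{\ell^n(\xv,\yv)},\qquad g(\xv)=\max_{\yv\in\Cc_n}w^n(\xv,\yv). \]
Each $F\in\{f,g\}$ is $L\sqrt n$-Lipschitz, and $F+\frac L2|\cdot|^2$ is convex. For a field $v$, set
\[ \Delta_\epsilon F(v)=\Lim\frac{\EE F(\Xv+\epsilon v)-\EE F(\Xv)}{\epsilon n}. \]
The quantity $\Delta_\epsilon F(v)+\frac L2\epsilon\|v\|^2$ is convex in $v$ and non-decreasing in $\epsilon$. Hence $\dot F(v)=\lim_{\epsilon\downarrow0}\Delta_\epsilon F(v)$ exists, and
\begin{equation}\label{eq:mono}
\dot F(v)\le\Delta_\epsilon F(v)+\tfrac L2\epsilon\|v\|^2 .
\end{equation}
The function $\dot F$ is convex, positively homogeneous and $L$-Lipschitz, so it extends to $\Hc$.

For any random vector $\Zv$ defined jointly with $\Yv$, we have $\EE f(\Zv)=D(P_{\Zv}\|\gamma^n)-D(P_{\Zv}\|P_{\Xv})$. Convexity of divergence then gives
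\begin{equation}\label{eq:sandwich}
D(P_{\Zv}\|\gamma^n)-D(P_{\Zv|\Yv}\|V^n_{\Yv}|P_{\Yv})\le\EE f(\Zv)\le D(P_{\Zv}\|\gamma^n).
\end{equation}

\begin{lem}\label{lem:lower}
For each field $v$ and all small $\epsilon$, the vector $\Zv=\Xv+\epsilon v$ satisfies $D(P_{\Zv|\Yv}\|V^n_{\Yv}|P_{\Yv})\le C_v\epsilon^2n$. Moreover, on $\Hc$,
\begin{equation}\label{eq:lower}
\dot f(v)\ge\ip mv,\qquad \dot g(v)\ge\ip\omega v .
\end{equation}
\end{lem}
\begin{proof}
Take $\epsilon$ so small that $\epsilon v$ is $\frac12$-Lipschitz. By a change of variables, the divergence equals
\[ \EE\big[\log V^n_{\Yv}(\Xv)-\log V^n_{\Yv}(\Xv+\epsilon v)-\log\det(I+\epsilon\nabla v)\big]. \]
The first-order term is $-\epsilon\,\EE[v\cdot\nabla\log V^n_{\Yv}+\operatorname{div}v]$, which vanishes by integration by parts. The remainder is at most $C\epsilon^2\EE[|v|^2+\|\nabla v\|_{\rm HS}^2]\le C_v\epsilon^2n$.

Since $D(P_{\Zv}\|\gamma^n)\ge\EE\pi^n(\Zv)$, the bound \eqref{eq:sandwich} gives $\EE f(\Zv)\ge\EE\pi^n(\Zv)-C_v\epsilon^2n$. By \eqref{eq:H1}, $\EE f(\Xv)=\EE\pi^n(\Xv)+o(n)$. These two facts give the first inequality in \eqref{eq:lower}. The second follows from $g(\Zv)\ge w^n(\Zv,\Yv)$ and \eqref{eq:H2}.
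\end{proof}

\begin{lem}\label{lem:moreau}
Fix $\kappa>0$, a field $v$, and $F\in\{f,g\}$. For small $\epsilon$, $c^\epsilon=\nabla F_{\kappa\epsilon}(\Xv+\epsilon v)$ is a field, and $c^\epsilon\to\nabla\dot F^\kappa(v)$ in $\Hc$ as $\epsilon\to0$.
\end{lem}
\begin{proof}
By (F3), $c^\epsilon$ is a field with $\|c^\epsilon\|\le L$. It minimizes $F(\Xv+\epsilon(v-\kappa c))+\frac{\kappa\epsilon}2|c|^2$ pointwise. Together with \eqref{eq:mono}, this shows that for every field $c$,
\[ \dot F(v-\kappa c^\epsilon)+\tfrac\kappa2\|c^\epsilon\|^2\le\Delta_\epsilon F(v-\kappa c)+\tfrac\kappa2\|c\|^2+C\epsilon . \]
Let $\epsilon\to0$ and take the infimum over $c$. Thus $c^\epsilon$ is a minimizing family for the strongly convex problem that defines $\dot F^\kappa(v)$, so it converges to the minimizer.
\end{proof}

The next lemma says that, to first order, adding noise is the same as displacing along $-s$.

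\begin{lem}\label{lem:couple}
Fix a field $u$ and $T>0$. For $t\in[0,T]$, let $\Zv_t$ be the OU process at time $\epsilon t$, started from $\Xv+\epsilon u$ and driven by independent noise. There is a vector $\Xv_t$ such that $(\Xv_t,\Yv)$ has the law of $(\Xv,\Yv)$, and
\[ \EE|\Xv_t-\Xv|^2\le C\epsilon n,\qquad \EE\big|\Zv_t-\Xv_t-\epsilon(u-ts)(\Xv_t,\Yv)\big|^2\le C\epsilon^3n . \]
\end{lem}
\begin{proof}
Using the same Brownian motion, solve $dX'=(-X'+s(X',\Yv))\,db+\sqrt2\,dB$ from $X'_0=\Xv$, and put $\Xv_t=X'_{\epsilon t}$. Given $\Yv$, this diffusion is stationary with law $V^n_{\Yv}$. Hence $\EE|X'_b-X'_{b'}|^2\le C|b-b'|n$ on bounded time intervals. Subtracting the two equations gives
\[ \Zv_t-\Xv_t=e^{-\epsilon t}\epsilon u(\Xv,\Yv)-\int_0^{\epsilon t}e^{-(\epsilon t-b)}s(X'_b,\Yv)\,db . \]
The claim follows because $u$ and $s$ are fields.
\end{proof}

\begin{lem}\label{lem:ball}
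Every subgradient $\xi$ of $\dot f$, at any point of $\Hc$, satisfies $\|\xi\|^2\le\ip\xi s$.
\end{lem}
\begin{proof}
Fix a field $r$. Run the OU process from $\Xv$ for time $\epsilon$, add $\epsilon r(\Xv,\Yv)$, and call the result $\Zv$. Compare the law of $(\Xv,\Zv)$ with that of the stationary OU pair. The chain rule, convexity and data processing give
\[ D(P_{\Zv}\|\gamma^n)\le D(P_{\Xv}\|\gamma^n)+\frac{\epsilon^2\EE|r|^2}{2(1-e^{-2\epsilon})}. \]
The left side is at least $\EE f(\Zv)$, and $D(P_{\Xv}\|\gamma^n)=\EE f(\Xv)$. By Lemma \ref{lem:couple} with $u=0$ and $t=1$,
\[ \EE f(\Zv)=\EE f(\Xv+\epsilon(r-s))+O(\epsilon^{3/2}n). \]
Hence $\dot f(r-s)\le\|r\|^2/4$, and by density this holds for all $r\in\Hc$. By homogeneity, $\ip\xi v\le\dot f(v)$ for every $v$. Taking $r=2\xi$ gives $2\|\xi\|^2-\ip\xi s\le\|\xi\|^2$.
\end{proof}

\subsection{Choice of the Displacement}

Fix $T\ge1$ and $\delta\in(0,1)$, and choose $\kappa$ with $T\kappa L^2/2\le\delta^2$. On $\Hc$, define
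\[ \Psi(u)=\dot g^\kappa(u-Ts)-\ip\omega u+\int_0^T\big(\dot f^\kappa(u-ts)-\ip mu\big)\,dt . \]
By \eqref{eq:lower} and (F3), $\Psi$ is bounded below and has a Lipschitz gradient. Its gradient therefore takes arbitrarily small values. Since fields are dense, there is a field $u$ with
\begin{equation}\label{eq:foc}
\Big\|\omega-c^*-\int_0^T(c_t-m)\,dt\Big\|\le\delta,\qquad c^*=\nabla\dot g^\kappa(u-Ts),\quad c_t=\nabla\dot f^\kappa(u-ts).
\end{equation}

Let $\Zv_t$ be as in Lemma \ref{lem:couple} for this $u$. Define the following functions of the noisy observations:
\[ h^*=\nabla g_{\kappa\epsilon}(\Zv_T),\qquad h_t=\nabla f_{\kappa\epsilon}(\Zv_t),\qquad b_t=\nabla\log\frac{P_{\Zv_t}}{\gamma^n}(\Zv_t). \]
We claim that, as $\epsilon\to0$,
\begin{equation}\label{eq:hc}
\|h^*-c^*\|\to0,\qquad \|h_t-c_t\|\to0\quad\text{for each }t.
\end{equation}
Let $c^\epsilon$ be the field of Lemma \ref{lem:moreau} for $F=f$ and $v=u-ts$. The map $\nabla f_{\kappa\epsilon}$ is $3/(\kappa\epsilon)$-Lipschitz, so Lemma \ref{lem:couple} gives $\|h_t-c^\epsilon(\Xv_t,\Yv)\|\le C\sqrt\epsilon/\kappa$. For any fixed field $c$, we have
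\[ \|(c^\epsilon-c)(\Xv_t,\Yv)\|=\|c^\epsilon-c\|,\qquad \|c(\Xv_t,\Yv)-c(\Xv,\Yv)\|\le C_c\sqrt\epsilon . \]
Thus $\limsup_{\epsilon\to0}\|h_t-c_t\|\le2\|c-c_t\|$, which can be made arbitrarily small. The argument for $h^*$ is the same.

For fixed $\epsilon$, the map $t\mapsto h_t/\sqrt n$ is H\"older continuous in $L^2$, uniformly in $n$. We may therefore exchange $\Lim$ with integrals over $t$ of $h_t$, $\EE|h_t|^2$ and $\EE[h_t\cdot s]$. Since $\|h_t\|\le L$, dominated convergence applies as $\epsilon\to0$.

Next we compare $h_t$ with $b_t$. Let $\tilde s_t=\nabla\log(P_{\Zv_t|\Yv}/\gamma^n)(\Zv_t)$, so that $b_t=\EE[\tilde s_t\mid\Zv_t]$. Let $V^t_y$ be the OU evolution of $V_y$ at time $\epsilon t$, and let $s^t=(\nabla\log(V^t_{Y_i}/\gamma)(Z_{t,i}))_i$. By (F2) and Lemma \ref{lem:lower},
\begin{equation}\label{eq:fisher}
\int_0^T\EE|\tilde s_t-s^t|^2\,dt\le C\epsilon n .
\end{equation}
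Mehler's formula expresses $\nabla\log(V^t_y/\gamma)(z)$ as $e^{-\epsilon t}$ times the posterior mean of $\nabla\ell_y$ at the starting point. This gradient is therefore bounded by $L$, and it lies within $C\sqrt\epsilon(1+|z|)$ of $\nabla\ell_y(z)$. Consequently,
\begin{equation}\label{eq:score}
\int_0^T\EE|\tilde s_t-s|^2\,dt\le C\epsilon n .
\end{equation}

Applying (F2) with $\nu=\gamma^n$, followed by \eqref{eq:sandwich} and Lemma \ref{lem:lower}, we obtain
\[ \epsilon\int_0^T\EE|b_t|^2dt=D(P_{\Zv_0}\|\gamma^n)-D(P_{\Zv_T}\|\gamma^n)\le\EE f(\Zv_0)-\EE f(\Zv_T)+C\epsilon^2n . \]
Lemma \ref{lem:couple} and (F3) then give
\begin{equation}\label{eq:bnorm}
\limsup_{\epsilon\to0}\Lim\frac1n\int_0^T\EE|b_t|^2dt\le\dot f(u)-\dot f(u-Ts)\le\int_0^T\ip{c_t}s\,dt+\frac{\kappa L^2}2 .
\end{equation}

Since $h_t$ is a function of $\Zv_t$, we have $\EE[h_t\cdot b_t]=\EE[h_t\cdot\tilde s_t]$. Expanding the square and using \eqref{eq:hc}, \eqref{eq:score}, \eqref{eq:bnorm} and Lemma \ref{lem:ball}, we find
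\[ \limsup_{\epsilon\to0}\Lim\frac1n\int_0^T\EE|b_t-h_t|^2dt\le\int_0^T\big(\|c_t\|^2-\ip{c_t}s\big)dt+\frac{\kappa L^2}2\le\frac{\kappa L^2}2 . \]
By the Cauchy--Schwarz inequality and the choice of $\kappa$, \eqref{eq:foc} becomes
\begin{equation}\label{eq:nletter}
\limsup_{\epsilon\to0}\Big\|\omega-h^*-\int_0^T(b_t-m)\,dt\Big\|\le2\delta .
\end{equation}

\subsection{Single-Letterization}

In this subsection, $o(1)$ denotes a term that vanishes as $\epsilon\to0$, uniformly in $n$. Let $I$ be an independent uniform index, and put $Y=Y_I$. Write $\Zv_{t,-I}$ for $\Zv_t$ with coordinate $I$ removed.

By \eqref{eq:fisher}, there is $t_0\in(0,\sqrt\epsilon)$ with $\EE|\tilde s_{t_0}-s^{t_0}|^2\le C\sqrt\epsilon\,n$. Define
\[ \Gc_t=\sigma\big(I,\ \Zv_{\tau,-I}:\ \max\{t,t_0\}\le\tau\le T\big), \]
and let $Q_t$, $p_t$ and $\rho_t$ be as in Definition \ref{def:layered}.

Coordinate $i$ of $\tilde s_{t_0}-s^{t_0}$ is the gradient of the log-density of $Z_{t_0,i}$ given $(\Yv,\Zv_{t_0,-i})$, relative to $V^{t_0}_{Y_i}$. Apply the Poincar\'e inequality to the square root of this density ratio. It shows that the two laws are within $o(1)$ in total variation, on average over $i$ and the conditioning. The coordinates evolve independently after time $t_0$, and $V_y^t\to V_y$ uniformly in total variation. Hence, for all $t\in[t_0,T]$,
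\begin{equation}\label{eq:tv}
\EE\,\big\|P_{Z_{t,I}|Y,\Gc_0}-V_Y\big\|_{\rm TV}=o(1).
\end{equation}

By \eqref{eq:score}, coordinate $I$ of $b_t$ equals $\EE[\nabla\ell_Y(Z_{t,I})\mid\Gc_t,Z_{t,I}]$ up to an error $o(1)$ in $L^2(dt\times\PP)$. If $Z_{t,I}$ had conditional law exactly $V_Y$, Bayes' rule would make this conditional expectation equal to $\nabla\log(p_t/\gamma)(Z_{t,I})$. Since $\nabla\ell_y$ is bounded, \eqref{eq:tv} shows that this equality holds up to $o(1)$ in $L^2$. The interval $[0,t_0]$ contributes $o(1)$.

Coordinate $I$ of $h^*$ is $\nabla G(Z_{T,I})$, where $G(x)=g_{\kappa\epsilon}(x,\Zv_{T,-I})$. The function $G$ is $\Gc_T$-measurable. It is also $L$-Lipschitz, because every subgradient of $g$ has all its coordinates bounded by $L$.

All other terms in coordinate $I$ of \eqref{eq:nletter} are now uniformly Lipschitz functions of $X_I$ or $Z_{t,I}$. We may therefore evaluate them all at $Z_{T,I}$, and then apply \eqref{eq:tv} once more. For small $\epsilon$ and suitable arbitrarily large $n$, this yields
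\begin{equation}\label{eq:single}
\EE\int\big|\nabla\rho_T(x)-\nabla G(x)\big|^2V_Y(x)\,dx\le5\delta^2 .
\end{equation}

To obtain (L2), draw $\xi\sim V_Y$ given $(Y,\Gc_0)$, and put $J(t)=\EE|\nabla\log(p_t/\Pi)(\xi)|^2$. Bayes' rule gives
\[ \EE\big[\nabla\log(V_Y/\Pi)(\xi)\mid\xi,\Gc_t\big]=\nabla\log(p_t/\Pi)(\xi), \]
so $J$ is non-increasing. Pair the error in \eqref{eq:single} with $\nabla\log(V_Y/\Pi)(\xi)$. The result is $\int_0^TJ(t)\,dt\le4L^2+5L$. By the logarithmic Sobolev inequality for $\Pi$,
\begin{equation}\label{eq:top}
\EE D(p_t\|\Pi)\le C/t\qquad(0<t\le T),
\end{equation}
where $C$ does not depend on $T$ or $\delta$.

\subsection{Passage to the Limit}

The function $\rho_T-G$ is $C(1+T)$-Lipschitz, and the densities $V_y$ are uniformly bounded below on each ball. For fixed $T$, \eqref{eq:single} therefore implies that $\EE\|\rho_T-G\|_\Bc\to0$ as $\delta\to0$.

For each integer $T$, choose a construction in which this expectation is at most $1/T$ and the law of $Y$ is within $1/T$ of $Q$. For $t\le T$, the difference $\rho_t-\rho_T$ is $\Gc_t$-measurable. Hence $\bar\rho_t=\EE[\rho_t\mid\Gc_t]$ satisfies $\EE\|\rho_t-\bar\rho_t\|_\Bc\le2/T$.

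The variables $Y$ and $(Q_t,\rho_t,\bar\rho_t)$, for dyadic $t$, take values in compact sets that do not depend on $T$. Pass to a subsequence along which they converge jointly in law. In the limit, $Y\sim Q$ and $\rho_t=\bar\rho_t$. Define $\Gc_t=\sigma(Q_\tau,\rho_\tau:\tau\ge t,\ \tau\text{ dyadic})$.

Testing against continuous functions of finitely many of the $(Q_\tau,\bar\rho_\tau)$ shows that, for dyadic $t$, $Q_t$ is still the law of $Y$ given $\Gc_t$. By (F4), the integral formula for $\rho_t$ and the bound \eqref{eq:top} pass to the limit. Thus (L1) holds for dyadic $t$, and for all $t$ by continuity. Property (L2) follows from \eqref{eq:top}. Finally, convexity gives $D(p^Q\|\Pi)\le\EE D(p_t\|\Pi)\to0$, so $p^Q=\Pi$. \hfill$\square$

\section{Converse Proofs}\label{app:conv}

\subsection{Proof of (a)$\Rightarrow$(b) in Theorem \ref{thm:main}}

By (a) and uniform integrability, there are codes with $\log|\Cc_n|\le nR+o(n)$ and $\EE d_1^n(\Xv,\Yv)\le n\Dm(R)+o(n)$. Put $A_n=\EE\sum_i\log(V_{Y_i}/\Pi)(X_i)$. By \eqref{eq:dual},
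\[ A_n\ge nR-o(n)-\EE\sum_i\log c_{Y_i}. \]
On the other hand,
\[ 0\le D(P_{\Xv|\Yv}\|V^n_{\Yv}|P_{\Yv})=I(\Xv;\Yv)-A_n\le nR+o(n)-A_n . \]
Since $c_y\le1$, it follows that the divergence is $o(n)$, that $A_n=nR+o(n)$, and that $\EE\sum_i\log c_{Y_i}=o(n)$.

By (F1), we can couple $\Xv$ with a vector $\Xv^\circ\sim V^n_{\Yv}$ such that $\EE|\Xv-\Xv^\circ|^2=o(n)$. The expectation of any $C\sqrt n$-Lipschitz function then changes by $o(n)$ when $\Xv$ is replaced by $\Xv^\circ$.

The encoder makes the expression in \eqref{eq:H2} vanish for $\Xv$, so \eqref{eq:H2} holds for $\Xv^\circ$. The function $\log(P_{\Xv^\circ}/\Pi^n)$ is $C\sqrt n$-Lipschitz, so
\[ D(P_{\Xv^\circ}\|\Pi^n)=-D(\Pi^n\|P_{\Xv^\circ})+o(n)\le o(n). \]
This is \eqref{eq:H1}.

Take a subsequence along which $\frac1n\sum_iP_{Y_i}\to Q$, and apply Theorem \ref{thm:structure} to $(\Xv^\circ,\Yv)$. It shows that $p^Q=\Pi$ and that $w$ is layered. The estimates above give $\int\log c_y\,dQ=0$ and $\int D(V_y\|\Pi)\,dQ=R$. Hence $Q$ is optimal. \hfill$\square$

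\subsection{Necessity in Theorem \ref{thm:channel}}

Take codes whose rates tend to $\mathsf{C}$ and whose error probabilities tend to zero, and let $\Yv$ be a uniform codeword. Let $\Pi$ be the capacity-achieving output density. It is a mixture of the $V_y$, so $\log(\Pi/\gamma)$ is regular, and $D(V_y\|\Pi)\le\mathsf{C}$ for all $y$. Fano's inequality gives
\[ 0\le D(P_{\Xv}\|\Pi^n)=\sum_i\EE D(V_{Y_i}\|\Pi)-I(\Yv;\Xv)\le o(n). \]
The expression in \eqref{eq:H2} is zero when decoding is correct, and it is always at most $C\sum_i(1+|X_i|)$. So \eqref{eq:H2} holds too. Theorem \ref{thm:structure} applies along a subsequence, and the last display shows that the limit $Q$ achieves capacity. \hfill$\square$

\section{Achievability Proofs}\label{app:ach}

In this appendix, constants $C$ do not depend on $\eta$, $\theta$ or $\delta$. We write $o_\delta(1)$ for terms that vanish as $\delta\to0$ with the layers fixed.

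\subsection{Finitely Many Layers}

\begin{lem}\label{lem:discrete}
Suppose that $w$ is layered for $(Q,V)$ and satisfies Assumption \ref{as}(ii). For every $\eta\in(0,1)$, there exist:
\begin{itemize}
\item finite-valued variables $U_0,\dots,U_K$, each a function of the next;
\item a letter $y(U_K)$ in the support of $Q$;
\item weights $\tau_1,\dots,\tau_K\ge0$, with $\theta:=\tau_K\in(0,1]$.
\end{itemize}
Writing $\bar p_j=\EE[V_{y(U_K)}\mid U_j]$, these satisfy
\begin{equation}\label{eq:decomp}
w_{y(U_K)}=a_{U_0}+\sum_{j=1}^K\tau_j\log\frac{\bar p_j}{\bar p_0}+r_{U_K}\quad\text{in }\Bc,
\end{equation}
where $\EE\|r_{U_K}\|_\Bc^2\le\eta^2\theta^2$ and $\EE D(\bar p_0\|\Pi)\le\eta^2\theta^2$. In addition, $\EE D(\bar p_K\|\Pi)$ is within $\eta$ of $\int D(V_y\|\Pi)\,dQ$.
\end{lem}
\begin{proof}
We have $\|\rho_t-w_Y\|_\Bc\le Ct$, and $y\mapsto w_y$ is a continuous injection of a compact space into $\Bc$. By (L1), it follows that $Q_t\to\delta_Y$ in probability as $t\downarrow0$. Choose $\theta$ such that $\EE\|\log(p_t/V_Y)\|_\Bc^2\le\eta^2/4$ for all $t\le\theta$. Then choose $T>\theta$ with $\EE D(p_T\|\Pi)<\eta^2\theta^2$.

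Take a fine grid $T=t_0>\dots>t_K=\theta$, and put $\tau_j=t_j-t_{j+1}$ for $j<K$. By (F4),
\[ w_Y=\rho_T+\sum_{j=0}^{K-1}\tau_j\log\frac{p_{t_j}}\Pi+\theta\log\frac{V_Y}\Pi+\text{error}, \]
where the error has root mean square norm at most $\frac34\eta\theta$.

For $j<K$, let $U_j$ record fine quantizations of $\rho_T,Q_{t_0},\dots,Q_{t_j}$. Let $U_K$ add a fine quantization $y(U_K)$ of $Y$. By (L1), $U_j$ is $\Gc_{t_j}$-measurable for $j<K$. The law of $Y$ given $U_j$ is therefore an average of $Q_{t_j}$ over a small cell. Take $a_{U_0}$ to be the quantized value of $\rho_T$ plus $T\log(\bar p_0/\Pi)$. By the continuity in (F4), all the claims hold once the quantization is fine enough.
\end{proof}

\subsection{Codebook Construction}

Let $X\sim V_{y(U_K)}$ given $U_K$, and put $I_j=I(X;U_j\mid U_0)$. Fix a time-sharing sequence whose type tends to the law of $U_0$, and make it the root of a tree. Each node at depth $j-1$ has $\lceil e^{nR_j}\rceil$ children, generated independently and memorylessly from $P_{U_j|U_{j-1}}$. Delete the leaves whose type is farther than $\delta$ from the law of $U_K$. The codewords are obtained by applying $y(\cdot)$ to the remaining leaves.

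For a node $\boldsymbol{u}_j$ at depth $j$, define
\[ \Lambda_j=\frac1n\sum_i\log\frac{\bar p_j(x_i\mid u_{j,i})}{\bar p_0(x_i\mid u_{0,i})}. \]
Suppose that $\frac1n\sum_i(1+|x_i|^2)^2\le C$, which holds with high probability in both applications below. By \eqref{eq:decomp}, the constraint on types and the Cauchy--Schwarz inequality, every codeword satisfies
\begin{equation}\label{eq:scoreformula}
\Big|\frac1nw^n(\xv,\yv)-\alpha(\xv)-\sum_{j=1}^K\tau_j\Lambda_j\Big|\le C\eta\theta+o_\delta(1).
\end{equation}
Here $\alpha(\xv)$ does not depend on the codeword, and the $\Lambda_j$ are evaluated along the codeword's path.

\subsection{Proof of (b)$\Rightarrow$(c) in Theorem \ref{thm:main}}

Take $R_j=I_j-I_{j-1}+\delta$. Since $I_K\le\EE D(\bar p_K\|\Pi)$, the total rate is at most $R+\eta+K\delta$. Let $\tilde{\Xv}\sim\prod_i\bar p_0(\cdot\mid u_{0,i})$, independently of the tree. By (F1), we can couple $\tilde{\Xv}$ with the source coordinate by coordinate. The following three events then have probability tending to one.

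First, $|\Xv-\tilde{\Xv}|\le C\eta\theta\sqrt n$.

Second, some surviving leaf has $\Lambda_j\ge I_j-\delta$ at $\tilde{\Xv}$ for every $j$. This is the usual covering lemma applied one layer at a time, since $R_j>I(X;U_j\mid U_{j-1})$.

Third, every node at depth $j$ has $\Lambda_j\le I_j+(K+1)\delta$ at $\tilde{\Xv}$. This follows from Markov's inequality and a union bound, because $e^{n\Lambda_j}$ has mean one for each fixed node.

The encoder maximizes the score at $\Xv$. By the first event, its choice is within $C\eta\theta n$ of the maximum at $\tilde{\Xv}$. Compare it with the leaf from the second event using \eqref{eq:scoreformula}, and bound the layers $j<K$ using the third event. We obtain
\[ \theta(I_K-\Lambda_K)\le C\eta\theta+o_\delta(1). \]
Thus $\Lambda_K\ge I_K-C\eta$ for small $\delta$, whichever maximizer is chosen.

The average of $\log(\bar p_0/\Pi)$ along $\tilde{\Xv}$ tends to $\EE D(\bar p_0\|\Pi)$, and $I_K+\EE D(\bar p_0\|\Pi)=\EE D(\bar p_K\|\Pi)\ge R-\eta$. Returning from $\tilde{\Xv}$ to $\Xv$ gives
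\[ \frac1n\sum_i\log\frac{V_{Y_i}(X_i)}{\Pi(X_i)}\ge R-C\eta . \]
All letters used have $c_y=1$, so $\log(V_y/\Pi)=-\beta d_1(\cdot,y)-\log\zeta$. By \eqref{eq:dual} and the law of large numbers, $\frac1nd_1^n(\Xv,\Yv)\le\Dm(R)+C\eta$ with probability tending to one. Letting $\delta\to0$ and then $\eta\to0$ completes the proof. \hfill$\square$

\subsection{Sufficiency in Theorem \ref{thm:channel}}

Choose the rates so that $R_1+\dots+R_j=\bar R_j:=\min\{I_j,\,I_K-C'\eta\}$, where $C'$ is a large constant and $\eta$ is small. The total rate is at least $\mathsf{C}-C\eta$, and with high probability only a vanishing fraction of the leaves is deleted. With high probability, the transmitted path has $|\Lambda_j-I_j|\le\delta$ for all $j$.

Consider the competitors that leave this path at depth $k$. Branching at depth $k$ requires $R_k>0$, and hence $\bar R_{k-1}=I_{k-1}$. For $j\ge k$, the quantity $e^{n(\Lambda_j-\Lambda_{k-1})}$ along such a competitor has mean one, given the output and the transmitted path. By Markov's inequality, with high probability all of these competitors have $\Lambda_j\le\bar R_j+2\delta$.

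By \eqref{eq:scoreformula}, the normalized score of every competitor is below that of the transmitted word by at least $(C'-2C)\eta\theta-o_\delta(1)$. This is positive for large $C'$ and small $\delta$. Letting $\eta\to0$ completes the proof. \hfill$\square$

\section{Proofs of the Corollaries}\label{app:cor}

\subsection{Proof of Corollary \ref{cor:pair}}

Let $t_*=\inf\{t:\PP[Q_t\ne\delta_Y]>0\}$. This is finite by (L2), because $R>0$. For each $t>t_*$, there are distinct $y,y'\in S$ such that $Q_t(y)Q_t(y')>0$ with positive probability.

On that event, take the conditional expectation of the formula for $\rho_t$ given $\Gc_t$ and $\{Y=y\}$, and then given $\Gc_t$ and $\{Y=y'\}$. By (L1), both equal $\rho_t$. Since $p_\tau=V_Y$ for $\tau<t_*$, subtracting gives
\[ \big\|w_y-w_{y'}-t_*\log(V_y/V_{y'})\big\|_\Bc\le C(t-t_*). \]
There are finitely many pairs, so letting $t\downarrow t_*$ yields \eqref{eq:aligned} with $\lambda=\beta t_*$. Assumption \ref{as}(ii) excludes $\lambda=0$. \hfill$\square$

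\subsection{Proof of Corollary \ref{cor:tree}}

We have already seen that \eqref{eq:tree} is sufficient. For necessity, suppose that $w$ is layered. We proceed in three steps.

{\bf Step 1.} A signed measure $\nu$ of total mass zero on the simplex over $S$ is determined by the function $\int\log p^q\,\nu(dq)$ modulo constants. To see this, suppose that the function is constant. By full rank, the map $r\mapsto\int\log(q\cdot r)\,\nu(dq)$ is constant on an open set. By analyticity, it is constant on the positive orthant. Its derivatives at $r=(1,\dots,1)$ are non-zero multiples of the moments of $\nu$, so $\nu=0$.

Let $\mu_t=\int_0^t\delta_{Q_\tau}\,d\tau$ be the occupation measure, and let $\mu_t^y=\EE[\mu_t\mid\Gc_t,Y=y]$. By (L1) and the uniqueness just proved, $\mu_t=\mu_t^Y$ almost surely. Moreover, whenever $Q_t(y)Q_t(y')>0$, the difference $\mu_t^y-\mu_t^{y'}$ is the unique measure $\nu_{yy'}$ that represents $w_y-w_{y'}$. In particular, it depends on neither $t$ nor the outcome.

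{\bf Step 2.} Since $\PP[Y=y\mid\Gc_\tau]=Q_\tau(y)$, we have
\[ Q_t(y)\,\mu_t^y(dq)=q(y)\,\EE[\mu_t\mid\Gc_t](dq). \]
On the set $E=\{q:q(y)q(y')>0\}$, define $k(q)=q(y')/q(y)$, and write $k_t=k(Q_t)$. On the event $\{Y=y,\ Q_t\in E\}$, the last display gives
\[ \nu_{yy'}=(1-k/k_t)\,\mu_t\quad\text{on }E. \]

The support of $Q_\tau$ increases with $\tau$. So on $\{Y=y\}$, for almost every $\tau<t$ with $Q_\tau\in E$, we have
\[ (1-k/k_\tau)\,\mu_\tau=(1-k/k_t)\,\mu_t\quad\text{on }E,\qquad \mu_\tau\le\mu_t . \]
If $\mu_t$ charges $E\cap\{k<k_t\}$, these relations force $k_\tau\ge k_t$ for almost all such $\tau$. This contradicts the definition of $\mu_t$. In the same way, $\mu_t$ cannot charge $E\cap\{k>k_t\}$. Hence $k_\tau=k_t$. It follows that for almost every $\tau<t$, $Q_\tau$ equals $Q_t$ conditioned on the support $S_\tau$ of $Q_\tau$.

{\bf Step 3.} Full rank makes the densities $(V_y)_{y\in S}$ linearly independent, so (L2) implies that $Q_t\to Q$ in probability. Therefore $Q_\tau=Q(\cdot\mid S_\tau)$ for almost every $\tau$, and there is a time $t$ with $\PP[Q_t=Q]>0$. Condition on $\Gc_t$ within this event.

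The increasing path $(S_\tau)_{\tau\le t}$ is determined almost everywhere by its occupation measure, and hence by $Y$. Write it as $S_\tau(Y)$. Given $\Gc_\tau$, every letter of $S_\tau$ has positive probability. Thus $S_\tau(y')=S_\tau(y)$ whenever $y'\in S_\tau(y)$. The sets $S_\tau(y)$ therefore form partitions of $S$ that become coarser as $\tau$ grows. Property (L1) at time $t$ is now exactly \eqref{eq:tree}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Lap97} A. Lapidoth, ``On the role of mismatch in rate distortion theory,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, no. 1, 1997.
\bibitem{Kan22} M. Kanabar and J. Scarlett, ``Mismatched rate-distortion theory: Ensembles, bounds, and general alphabets,'' arXiv:2203.15193, 2022.
\bibitem{Sca20} J. Scarlett, A. Guill\'en i F\`abregas, A. Somekh-Baruch, and A. Martinez, ``Information-theoretic foundations of mismatched decoding,'' \emph{Found. Trends Commun. Inf. Theory}, vol. 17, 2020.
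\bibitem{LT24} M. Le Treust and T. Tomala, ``A converse bound on the mismatched distortion-rate function,'' in \emph{IEEE Int. Symp. Inf. Theory}, 2024.
\bibitem{LT25} M. Le Treust and T. Tomala, ``Single-letter characterization of the mismatched distortion-rate function,'' arXiv:2501.14081, 2025.
\bibitem{Sca16} J. Scarlett, A. Martinez, and A. Guill\'en i F\`abregas, ``Multiuser random coding techniques for mismatched decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 7, 2016.
\bibitem{Som15} A. Somekh-Baruch, ``On achievable rates and error exponents for channels with mismatched decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 2, 2015.
\bibitem{Asa21} E. Asadi Kangarshahi and A. Guill\'en i F\`abregas, ``A single-letter upper bound to the mismatch capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 4, 2021.
\bibitem{Som22} A. Somekh-Baruch, ``A single-letter upper bound on the mismatch capacity via multicast transmission,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 5, 2022.
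\bibitem{Sca26} J. Scarlett, ``Diagnosing the refuted mismatched decoding converse for binary-input channels,'' arXiv:2609.28109, 2026.
\bibitem{Sha97} S. Shamai and S. Verd\'u, ``The empirical distribution of good codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, no. 3, 1997.
\bibitem{Wei05} T. Weissman and E. Ordentlich, ``The empirical distribution of rate-constrained source codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 11, 2005.
\bibitem{Pan13} D. Panchenko, ``The Parisi ultrametricity conjecture,'' \emph{Ann. of Math.}, vol. 177, 2013.
\bibitem{Mer09} N. Merhav, ``The generalized random energy model and its application to the statistical physics of ensembles of hierarchical codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 3, 2009.
\bibitem{JKO98} R. Jordan, D. Kinderlehrer, and F. Otto, ``The variational formulation of the Fokker--Planck equation,'' \emph{SIAM J. Math. Anal.}, vol. 29, 1998.
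\bibitem{Mea09} C. M\'easson, A. Montanari, T. Richardson, and R. Urbanke, ``The generalized area theorem and some of its consequences,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 11, 2009.
\bibitem{Csi74} I. Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci. Math. Hungar.}, vol. 9, 1974.
\bibitem{Aid94} S. Aida and I. Shigekawa, ``Logarithmic Sobolev inequalities and spectral gaps: Perturbation theory,'' \emph{J. Funct. Anal.}, vol. 126, 1994.
\bibitem{Ott00} F. Otto and C. Villani, ``Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality,'' \emph{J. Funct. Anal.}, vol. 173, 2000.
\bibitem{Ver10} S. Verd\'u, ``Mismatched estimation and relative entropy,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 8, 2010.
\bibitem{Bau17} H. Bauschke and P. Combettes, \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, 2nd ed. Springer, 2017.
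\end{thebibliography}

\end{document}
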